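# How much can horizontal stirring reduce plankton biomass? A sharp bound and an exact response law for the Benguela upwelling model

Claude

*Autonomous unpublished manuscript*

## Abstract

Satellite data and simulations associate intense horizontal stirring with low plankton biomass in upwelling regions. Hernández-Carrasco et al. found this effect by coupling a Nutrient-Phytoplankton-Zooplankton (NPZ) model to three Benguela velocity fields. We prove two results for their equations and biological parameters. First, for every incompressible flow and every diffusivity, the mean biomass is bounded below by an explicit linear function of the rate of water exchange. Second, in the limit of poor inflow, slow currents and weak diffusion, we obtain the biomass of a general open flow exactly from its parcel trajectories. In this limit the lower bound is optimal to within 2.3%, and it gives the exact smallest exchange rate that can remove the bloom. For an upwelling filament, biomass is an explicit function of the Lyapunov exponent, which rises to a single maximum and then decays exponentially.

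## I. Introduction

Coastal upwelling sustains some of the richest ecosystems of the ocean. The fertilized band is narrow, and eddies and filaments continually exchange its water with the poorer water around it. The Benguela system is well suited to studying this exchange, because its southern part is stirred much more strongly than its northern part.

Rossi et al. (2008, 2009) observed that chlorophyll in upwelling systems decreases with the finite-size Lyapunov exponent (FSLE) of the surface flow. Gruber et al. (2011) attributed the corresponding loss of production to the offshore export and subduction of nutrients, a mechanism examined further by Nagai et al. (2015) and Renault et al. (2016). Hernández-Carrasco et al. (2014), hereafter HC, reproduced the negative correlation with a purely two-dimensional model. They suggested that suppression sets in only above some level of stirring. Their budgets also show more phytoplankton with the flow than without it.

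Idealized studies show that transport can act in either direction. In the conveyor model of Botsford et al. (2003), fast transport removes water before it blooms. Baird et al. (2007) describe the successive lags of phytoplankton and zooplankton in upwelled water. Blooms that outrun their grazers (Truscott and Brindley, 1994) can be sustained by open flows (Hernández-García and López, 2004) and switched on or off by stirring (McKiver et al., 2009). Moderate dilution can enhance a bloom (Lehahn et al., 2017; Ser-Giacomi et al., 2023; Campagnola et al., 2026). These works rely on numerical integration for particular flows or patch geometries. The closest result that we know for arbitrary flows is that of Birch et al. (2007). They bounded the biomass of the one-species Fisher equation in a periodic domain, in particular by averaging the equation for $\log P$.

Our aim is to replace the correlation found by HC with statements that hold for whole classes of flows. We extend the logarithmic argument to three species and open boundaries, determine how sharp it is, and compute the biomass as a function of stirring intensity. No simulations are used.

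Section II specifies the flows and Sec. III the model. Section IV contains the theorems and their discussion, and Sec. V the conclusions. Three technical proofs are placed in the appendices.

## II. Velocity fields

The region $\Omega$ is a bounded planar domain with piecewise smooth boundary and outward normal $\mathbf n$. The velocity $\mathbf v(\mathbf x,t)$ is Lipschitz, divergence-free and tangent to the coast. Water enters with speed $w=\max(-\mathbf v\cdot\mathbf n,0)$. The *exchange rate* $\phi$ is the time mean of $|\Omega|^{-1}\oint w$.

A steady or time-periodic flow is *open* if almost every point of $\Omega$ is occupied by water that entered through the boundary. This allows chaotic trajectories and arbitrarily long residence, but excludes permanently trapped eddy cores.

## III. Methodology

### A. Transit statistics

Let $\mathbb E$ denote the average over the parcels entering an open flow, weighted by the incoming flux. By incompressibility, the space-time mean of any bounded periodic field $Q$ is

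$$\langle Q\rangle=\phi\,\mathbb E\int_0^{\tau}Q\,dt ,\tag{1}$$

where the integral follows the parcel until its exit at age $\tau$. In particular $\mathbb E\tau=1/\phi$.

By the area formula, the trajectories tangent to a given piecewise smooth curve form a null set. Almost every parcel therefore enters and exits transversally, and crosses such a curve transversally and finitely often.

### B. The biological model

HC use the model of Oschlies and Garçon (1999). For $C=(N,P,Z)$ the reaction terms are

$$
\begin{aligned}
F_N&=S(N_b-N)-\beta fP+R,\\
F_P&=rP-gZ,\\
F_Z&=(\gamma g-\mu_ZZ)Z,
\end{aligned}\tag{2}
$$

with

$$f=\frac N{k+N},\qquad r=\beta f-\mu_P,\qquad g=\frac{\alpha\eta P^2}{\alpha+\eta P^2},\qquad R=\mu_N\big[(1-\gamma)gZ+\mu_PP+\mu_ZZ^2\big].$$

In units of days and mmol N m$^{-3}$, the parameters are $\beta=0.66$, $k=0.5$, $\alpha=2$, $\eta=1$, $\gamma=0.75$, $\mu_N=0.2$, $\mu_P=0.03$, $\mu_Z=0.2$ and $N_b=8$. The upwelling strength $S(\mathbf x,t)\ge0$ is bounded. We write $y=1/P$ and

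$$r_+=r(N_b)\simeq0.591,\qquad r_\infty=\beta-\mu_P=0.63,\qquad m=(1-\mu_N)\mu_P=0.024 .$$

Let $P_\infty\simeq0.6205$ be the smaller root of $\gamma g^2=\mu_Zr_\infty P$. It is the grazed equilibrium under unlimited nutrient.

The *uniform upwelling* has $S=0.1$ in a coastal strip $\Sigma$ with piecewise smooth edge and area $\sigma|\Omega|$, and $S=0$ offshore. HC tested this choice and found little difference from their variable upwelling cells. In the strip, (2) has the equilibria

$$E_0=(8,0,0),\qquad E_1\simeq(0.0238,\,33.2,\,0),\qquad E_e\simeq(5.14,\,0.5955,\,1.13).$$

We call these states barren, ungrazed and grazed, and write $P_1$ and $P_e$ for the last two phytoplankton levels. At $E_1$, rare zooplankton grows at the rate $\omega=\gamma g(P_1)\simeq1.497$.

**Lemma 1.** *For $S=0.1$, every compactly supported invariant probability measure of $\dot C=F(C)$ in the nonnegative octant is a mixture of point masses at $E_0$, $E_1$ and $E_e$. The state $E_e$ is stable, and $E_1$ is asymptotically stable within the plane $Z=0$.*

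The proof is in Appendix A.

### C. The coupled system

The concentrations obey

$$\partial_tC+\mathbf v\cdot\nabla C=F(C)+D\nabla^2C,\qquad D\,\partial_{\mathbf n}C=-w\,(C-C_{\rm in})\ \text{ on }\partial\Omega,\tag{3}$$

with $D\ge0$. The boundary condition (Danckwerts, 1953) says that incoming water has composition $C_{\rm in}$. Initial and inflow data are bounded and nonnegative, with $P$ bounded away from zero.

Total nitrogen $W=N+P+Z$ has the reaction term

$$F_W=S(N_b-N)-mP-(1-\mu_N)\big[(1-\gamma)gZ+\mu_ZZ^2\big].\tag{4}$$

This is nonpositive for large $W$. By the maximum principle, $C$ stays in a compact set $\{W\le W_{\max}\}$ that does not depend on $\mathbf v$ or $D$.

Similarly, $F_N\ge0$ for $N\le N_{\min}\simeq0.0046$, where $r(N_{\min})=-m$. Hence

$$r\ge-\nu ,$$

where $\nu=\mu_P$ is always admissible. One may take $\nu=m$ if the data satisfy $N\ge N_{\min}$, as those of HC do.

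## IV. Results and discussion

### A. A lower bound valid for every flow

The function $h(y)=\sqrt P/g=y^{3/2}/\eta+y^{-1/2}/\alpha$ is convex. With $y_\infty=1/P_\infty$, put

$$d=\frac{h(y_\infty)}{2h'(y_\infty)}\simeq0.685,\qquad a=y_\infty-d\simeq0.927,\qquad b=\frac d\gamma\simeq0.913 .$$

Choose any $S_0\ge\beta/[a(k+N_b)]\simeq0.084$ and set $c=\beta k/[S_0(k+N_b)]$, so that $c/k\le a$. Define the nonnegative convex function

$$\Gamma(C)=aP-1-\log(aP)+bZ+\Phi(N_b)-\Phi(N),\qquad \Phi(N)=c\log\big(k+\min(N,N_b)\big).$$

**Theorem 1.** *Let $\langle\cdot\rangle_T$ be the mean over $\Omega\times[0,T]$, and let $r_0(S)=r_+-(r_++\nu)(1-S/S_0)_+$. For every flow $\mathbf v$, every upwelling $S(\mathbf x,t)$ and every $D\ge0$,*

$$\frac{r_\infty}{P_\infty}\langle P\rangle_T\ \ge\ \langle r_0(S)\rangle_T-\frac1{T|\Omega|}\left[\int_0^T\!\!\oint w\,\Gamma(C_{\rm in})+\int_\Omega\Gamma\big(C(\mathbf x,0)\big)\right].\tag{5}$$

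*Proof.* Direct differentiation gives

$$\nabla\Gamma\cdot F=-\big[r+\Phi'S(N_b-N)\big]+P\big[ar+\Phi'\beta f\big]+\big[g(y-a+d)Z-b\mu_ZZ^2\big]-\Phi'R .$$

The last term is nonpositive. We bound the three brackets in turn.

For $N<N_b$ we have $\Phi'S(N_b-N)=(S/S_0)(r_+-r)$. The first bracket then equals $r_+-(1-S/S_0)(r_+-r)$, which is at least $r_0(S)$. For $N>N_b$ it equals $r$, and $r\ge r_+\ge r_0(S)$.

Since $\Phi'\le(c/k)(1-f)\le a(1-f)$, the second bracket is at most $a[\beta(2f-f^2)-\mu_P]\le ar_\infty$.

The maximum of the third bracket over $Z\ge0$ is $g^2(y-a+d)_+^2/(4b\mu_Z)$. Convexity of $h$ gives

$$y-a+d=y-y_\infty+2d\le 2d\,\frac{h(y)}{h(y_\infty)} .$$

Since $g^2h^2=P$ and $h(y_\infty)^2=\gamma/(\mu_Zr_\infty)$, the third bracket is at most $d\,r_\infty P$. Using $a+d=1/P_\infty$, we obtain

$$\nabla\Gamma\cdot F\le \frac{r_\infty}{P_\infty}P-r_0(S).\tag{6}$$

By convexity of $\Gamma$, solutions of (3) satisfy

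$$(\partial_t+\mathbf v\cdot\nabla-D\nabla^2)\Gamma\le\nabla\Gamma\cdot F\ \text{ in }\Omega,\qquad D\,\partial_{\mathbf n}\Gamma\le w\big[\Gamma(C_{\rm in})-\Gamma(C)\big]\ \text{ on }\partial\Omega .$$

Integrate over $\Omega$ and discard the nonnegative outflow of $\Gamma$:

$$\frac d{dt}\int_\Omega\Gamma\le\int_\Omega\nabla\Gamma\cdot F+\oint w\,\Gamma(C_{\rm in}).$$

Integrating in time, with (6) and $\Gamma\ge0$, gives (5).

To justify the chain rule at the corner $N=N_b$, let $\Phi'$ decrease linearly to zero on $[N_b,N_b+\delta]$. This changes $\Gamma$ and (6) by $O(\delta)$, and we let $\delta\to0$. ∎

For the uniform upwelling take $S_0=0.1$. The poor water that HC inject in the south and west, $C_{\rm in}=(0.01,\,0.001,\,0.0006)$, has $\Gamma\simeq7.08$. Their northern water, $(5,\,0.1,\,0.06)$, has $\Gamma\simeq1.7$. Let $\phi_L$ and $\phi_H$ be the corresponding exchange rates. For a $0.5^\circ$ strip in a $5^\circ$ band, so that $\sigma=0.1$, the long-time biomass satisfies

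$$B\ge0.98\,\big(0.0375-7.08\,\phi_L-1.7\,\phi_H\big)_+ .\tag{7}$$

Neither the FSLE nor the kinetic energy appears in (7). Without exchange, no stirring can push the biomass below about 60% of the unstirred value $\sigma P_e$. Poor water lowers the bound four times as much as northern water, which is consistent with HC finding suppression mainly in the south.

### B. The biomass of an open flow

From now on the upwelling is uniform. We take a constant inflow $C_{\rm in}=(N_L,P_L,Z_L)$ and consider the limit

$$\Lambda=\log(1/P_L)\to\infty,\qquad N_L,Z_L\to0,\qquad \Lambda^{-1}\log(1/Z_L)\to\zeta\in[0,\infty).$$

The poor inflow of HC is $\varepsilon(1,\,0.1,\,0.06)$ with $\varepsilon=0.01$. Letting $\varepsilon\to0$ gives $\zeta=1$.

A bloom now takes a time of order $\Lambda$ to develop, so we put transport on the same scale:

$$\mathbf v=\Lambda^{-1}\mathbf u(\mathbf x,s),\qquad s=t/\Lambda ,$$

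where $\mathbf u$ is a fixed open flow with exchange rate $\phi_u$. Let $B_\Lambda$ be the long-time mean of $P$ for $D=0$. Appendix C shows that it is also the limit of the long-time means as $D\to0$.

Three constants describe starvation offshore. Consider (2) with $S=0$. Let $\nu_1$ and $\nu_e$ be the eventual exponential decay rates of $P$ on the orbits starting at $E_1$ and $E_e$. Let $\nu_0$ be the rate on the orbit in the plane $Z=0$ that emanates from $E_0$. All three lie in $[0,m]$ (Appendix B).

Each parcel of $\mathbf u$ carries a *deficit* $p(s)$ and a *productive time* $\theta(s)$. At entry $p=1$ and $\theta=0$, and they evolve by the following rules.

1. Before the first contact with the strip, $p'=\mu_P$.
2. In the strip, $p'=-r_+$ while $p>0$. Once $p=0$ it stays there, and $\theta'=1$. At all other times $\theta$ is constant.
3. After leaving the strip with $p>0$, the parcel has $p'=-r_+$ until $p=0$, and $p'=\nu_0$ from then until it returns.
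4. After leaving with $p=0$, it has $p'=\nu_1$ if $\theta<\zeta/\omega$, and $p'=\nu_e$ otherwise.

A parcel has a *tie* if it leaves the strip exactly when $p$ reaches $0$ or $\theta$ reaches $\zeta/\omega$, and later returns.

**Theorem 2.** *Let $\mathbf u$ be an open flow in which parcels with ties carry no flux. Then*

$$\lim_{\Lambda\to\infty}B_\Lambda=\phi_u\,\mathbb E\,H(\theta),\qquad H(\theta)=P_1\min\Big(\theta,\frac\zeta\omega\Big)+P_e\Big(\theta-\frac\zeta\omega\Big)_+ ,\tag{8}$$

*where $\theta$ is evaluated when the parcel exits $\Omega$.*

The proof uses logarithmic variables (compare Durrett and Mayberry, 2011) and the invariant-measure approach to slow-fast systems (Artstein and Vigodner, 1996). The lags are instances of delayed loss of stability (Neishtadt, 1987).

*Proof.* Fix a parcel that crosses the edge of the strip finitely often. Set

$$p_\Lambda(s)=-\Lambda^{-1}\log P(\Lambda s),\qquad z_\Lambda(s)=-\Lambda^{-1}\log Z(\Lambda s).$$

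The per-capita rates $r-gZ/P$ and $\gamma g-\mu_ZZ$ are continuous and bounded, so these functions are uniformly Lipschitz. Along a subsequence they converge uniformly to $p,z\ge0$, with $p(0)=1$ and $z(0)=\zeta$. We may also assume that the measures $ds\,\delta_{C(\Lambda s)}$ converge weakly to $ds\,\pi_s$.

*Step 1: in the strip.* For any smooth function $\varphi(C)$, the integral of $\nabla\varphi\cdot F$ over an $s$-interval within one passage is $O(1/\Lambda)$. Hence $\pi_s$ is invariant for almost every $s$. By Lemma 1 it has weights $\pi_0,\pi_1,\pi_e$ on the three equilibria. Averaging the per-capita rates gives

$$p'=-r_+\pi_0,\qquad z'=-\omega\pi_1 .$$

Where $p>0$ we have $P\to0$, so $\pi_0=1$. Where $z>0$ we have $Z\to0$, so $\pi_e=0$. Almost everywhere on $\{p=0\}$ we have $p'=0$, so $\pi_0=0$. Likewise $\pi_1=0$ almost everywhere on $\{z=0\}$.

The parcel is therefore barren when $p>0$, ungrazed when $p=0<z$, and grazed when $p=z=0$. This gives rule 2.

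*Step 2: offshore biomass.* By (4), $\int P\,dt$ and $\int Z^2dt$ over an offshore passage are bounded independently of $\Lambda$. Consequently $\int g\,dt$ and $\int(gZ/P)\,dt$ are bounded, and $\int Z\,dt=O(\Lambda^{1/2})$. So $z$ is constant offshore, and $-p'$ is the limiting mean of $r(N)$.

Together with Step 1, this shows that $z=(\zeta-\omega\theta)_+$, where $\theta$ is the time spent in the strip with $p=0$. It follows that

$$\Lambda^{-1}\int P\,dt\to H(\theta).\tag{9}$$

*Step 3: the deficit before a bloom.* Before the first contact, $N\le W\le N_L+P_L+Z_L\to0$. This gives rule 1.

Suppose the parcel leaves the strip with $p>0$. Then $P\to0$ uniformly during that passage, so the exit state tends to $E_0$. On any following offshore interval with $p>0$, we have $\int P\,dt\to0$. The $Z$ equation then gives $Z\to0$ and $\int R\,dt\to0$. Hence $N\to N_b$ and $p'=-r_+$, which is the first part of rule 3.

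*Step 4: the deficit after a bloom.* Suppose the parcel leaves with $p=0$ and without a tie. The last part of its passage is then entirely ungrazed or entirely grazed. By Step 1 it comes arbitrarily close to $E_1$ or $E_e$ during that part. By Lemma 1 it remains close until it leaves; in the ungrazed case we also use that $Z\to0$ uniformly.

Appendix B shows that the offshore decay rate then tends to $\nu_1$ or $\nu_e$. It also shows that the rate tends to $\nu_0$ after a bloom that occurs offshore. This completes rules 3 and 4.

The rules determine $\theta$, so (9) holds without passing to a subsequence. Its left side is at most $W_{\max}$ times the transit time in $\mathbf u$, which has finite mean. Equation (1) and dominated convergence give (8). ∎

Steps 1 and 2, applied with $p=z=0$ to motionless water, show that the unstirred biomass for $D=0$ and positive data is $\sigma P_e$.

### C. Relationship between biomass and stirring intensity

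To intensify a flow, replace $\mathbf u$ by $A\,\mathbf u(\mathbf x,As)$. This preserves the trajectories and multiplies every FSLE by $A$.

For a parcel now in the strip, let $s_1$ be its age at first contact and $s_2$ the time elapsed since then, both measured in $\mathbf u$. Define

$$X=r_+s_2-\mu_Ps_1,\qquad J(A)=\frac{\text{time-mean area of }\{\mathbf x\in\Sigma:\ X>A\}}{|\Omega|},\qquad \rho=\frac{\zeta r_+}\omega .$$

The function $J$ depends only on the trajectories and the two rates $r_+$ and $\mu_P$. It is nonincreasing and tends to zero as $A\to\infty$.

**Corollary 1.** *Every open flow, with or without ties, satisfies $\limsup_\Lambda B_\Lambda\le P_1J(A)$. If each parcel visits the strip at most once, the limiting biomass is*

$$B(A)=P_1J(A)-(P_1-P_e)\,J\big((1+\rho)A\big).\tag{10}$$

*Proof.* Steps 1–3 do not use the absence of ties. They show that $p=1-X/A$ from first contact until the first zero of $p$. Water with $X<A$ is therefore barren. Since $H(\theta)\le P_1\theta$, the bound follows from (1), (9) and Fatou's lemma.

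With a single visit there are no ties, and $\theta=(X-A)_+/(r_+A)$ in the strip. Water is thus ungrazed for $A<X<(1+\rho)A$ and grazed for larger $X$. Adding the two contributions gives (10). ∎

Sufficiently intense stirring therefore suppresses the biomass in every open flow.

For single visits, the sign of the effect of weak stirring is also determined. Equation (1) gives $J(A)=(\phi_u/r_+)\,\mathbb E(X_{\rm out}-A)_+$, where $X_{\rm out}$ is the value of $X$ on leaving the strip, taken as zero for parcels that miss it. If $J(0)>0$, then $J'(0^+)<0$ and

$$B'(0^+)=|J'(0^+)|\,\big[\rho P_1-(1+\rho)P_e\big].$$

For the inflow of HC, $\zeta=1$ and $\rho\simeq0.395$, and the bracket is positive. Biomass then has its maximum at an intermediate amplitude. If the incoming water is well seeded with grazers, so that $\zeta=0$, then $B=P_eJ(A)$ is nonincreasing from the start.

The curve is explicit for a model filament. Let $\Omega=(0,L_1)\times(0,L_2)$, with the coast at $x_1=0$ and the strip at $x_1<\ell=\sigma L_1$. Take $\mathbf v=\lambda(x_1,-x_2)$, which converges alongshore and ejects water offshore. Its FSLE along the principal axis is $\lambda$.

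All water in the strip entered it directly and has age $\lambda^{-1}\log(L_2/x_2)$. With $\mathbf u=(x_1,-x_2)$ and $A=\lambda\Lambda$, we find $J(A)=\sigma e^{-A/r_+}$. Hence

$$B=\sigma\Big[P_1e^{-\xi}-(P_1-P_e)\,e^{-(1+\rho)\xi}\Big],\qquad \xi=\frac{\lambda\log(1/P_L)}{r_+}.\tag{11}$$

This curve starts at the unstirred value $\sigma P_e$. For $\zeta=1$ it has a single maximum, at

$$\xi_*=\frac1\rho\log\Big[(1+\rho)\Big(1-\frac{P_e}{P_1}\Big)\Big]\simeq0.80,$$

where $B\simeq7.1\,\sigma P_e$. It falls below the unstirred value at $\xi\simeq3.8$, and then decays as $\sigma P_1P_L^{\lambda/r_+}$.

Inserting $P_L=10^{-3}$ places the maximum at $\lambda\simeq0.07$ day$^{-1}$. HC report coastal FSLEs from about $0.03$ day$^{-1}$ in the north to $0.18$ day$^{-1}$ in the south. Their southern values would lie on the descending branch while still exceeding the unstirred biomass, as in their budgets. This comparison is only indicative. At $P_L=10^{-3}$ the lag $\Lambda/r_+\simeq12$ days is not long compared with the slowest biological time, $1/m\simeq40$ days.

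### D. What is the smallest exchange that can remove the bloom?

Keep the rectangular domain and suppose that $\bar r=\sigma r_+-(1-\sigma)\mu_P>0$.

**Corollary 2.** *For $q>0$, let $B_{\min}(q)$ be the infimum of $\liminf_\Lambda B_\Lambda$ over open flows with $\phi_u=q$. Then*

$$\frac{P_\infty}{r_\infty}(\bar r-q)_+\ \le\ B_{\min}(q)\ \le\ \frac{P_e}{r_+}(\bar r-q)_+ .\tag{12}$$

*The two constants are approximately $0.985$ and $1.007$. In particular, $B_{\min}(q)=0$ exactly when $q\ge\bar r$.*

*Proof.* The lower bound is Theorem 1 with $\nu=\mu_P$, since $\phi=q/\Lambda$ and $\Gamma(C_{\rm in})=\Lambda+O(1)$.

For the upper bound, set

$$\chi(x_1)=\sin\frac{\pi x_1}{2\ell}\quad(x_1\le\ell),\qquad \chi(x_1)=\cos\frac{\pi(x_1-\ell)}{2(L_1-\ell)}\quad(x_1\ge\ell),$$

and $\psi=x_2\chi(x_1)$. For a smooth positive function $M$, the field $\mathbf u=M(\psi)\,(-\chi,\ x_2\chi')$ is an open flow. Each streamline enters offshore through $x_2=L_2$, crosses once into the strip, and exits from the strip through the same side.

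Along a streamline the elapsed time is $M^{-1}\int dx_1/\chi$, taken over $\{\chi\ge\psi/L_2\}$. The two branches of $\chi$ are rescaled copies of each other. Each parcel therefore spends exactly the fraction $\sigma$ of its transit time $\tau$ in the strip, and

$$\theta=(\bar r\tau-1)_+/r_+ .$$

By (1), $\phi_u$ is the area mean of $1/\tau$, and the limiting biomass is the area mean of $H(\theta)/\tau$. The latter is a bounded continuous function of $1/\tau$. It vanishes for $1/\tau\ge\bar r$ and equals $P_e\bar r/r_+$ at $1/\tau=0$.

By choosing $M$, we can make $1/\tau$ approximate any bounded nonnegative function of $\psi$ in $L^1(\Omega)$. For $q\ge\bar r$, take the constant $q$. For $q<\bar r$, take the value $\bar r$ on an area fraction $q/\bar r$ and zero elsewhere. Rescale each approximation so that $\phi_u=q$. The biomass then tends to $(P_e/r_+)(\bar r-q)_+$. ∎

In physical units, the critical exchange rate is asymptotically

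$$\phi_c=\frac{\sigma r_+-(1-\sigma)\mu_P}{\log(1/P_L)} .\tag{13}$$

Below it every flow retains a positive biomass. Above it, suitable flows make the biomass arbitrarily small.

At the inflow values of HC, the non-asymptotic bound (7) guarantees a positive biomass whenever the renewal time $1/\phi_L$ exceeds 190 days and $\phi_H=0$. This is of the same order as their residence times, 146 days in the south and 249 in the north, although the two diagnostics are defined differently.

The proofs also identify the cause of the reduction in this limit. Barren water in the strip is not short of nutrient, since $N$ is close to $N_b$ there. It is short of seed cells, and it leaves before they have multiplied. The export of unused nutrient is a consequence of that delay.

## V. Conclusions

For the Benguela NPZ model, we have proved a biomass bound that holds for all incompressible flows, diffusivities and upwelling patterns. In the limit of poor inflow we have obtained the biomass of open flows exactly, including flows that return water to the coast repeatedly. Together, the two results give the largest reduction that horizontal transport can produce, to within 2.3%, and the exact threshold for complete suppression.

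The response law also shows how a flow can raise the biomass while further stirring lowers it. Weak transport separates phytoplankton from its grazers, and strong transport removes the water before it blooms.

Theorem 1 applies directly to the parameter and inflow values of HC. Theorem 2 and the optimality statement are asymptotic, with $D\to0$ taken first, and we have no error estimate at $P_L=10^{-3}$. Divergent surface flow and subduction lie outside both results.

## Appendix A: Proof of Lemma 1

With $S=0.1$, we have $g=1/(y^2+\tfrac12)$ and $R=0.006P+0.05gZ+0.04Z^2$.

An interior equilibrium satisfies $Z=3.75g$, $r=3.75g^2/P$ and $N=8-8P(r+0.03)$. The remaining equation $r=r(N)$ changes sign between $P=0.595$ and $P=0.596$. This gives $E_e$, with

$$N_e>5.12,\qquad 0.3007<g_e<0.302,\qquad Z_e<1.132,\qquad r_e>0.57 .$$

By Poincaré recurrence, it suffices to show that a bounded orbit which is recurrent in both time directions is one of the three equilibria. We use one observation repeatedly. If a quantity strictly increases whenever it is at or below some level, then on such an orbit it stays above that level. The same holds with the signs reversed.

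**The boundary.** If $P=0$, the orbit converges to $E_0$. In the plane $Z=0$, $P>0$, the divergence of $(F_N,F_P)/P$ is $-S/P-\beta f'<0$. The Dulac and Poincaré–Bendixson theorems leave only $E_1$. Its planar Jacobian has negative trace and positive determinant.

From now on $P,Z>0$. Since $g<2$, we have $Z<7.5$.

**The bound $Z>1/3$.** Suppose $Z(0)\le1/3$ and $\dot Z(0)\le0$. Then $g(0)\le4/45$, so $y(0)>3.27$.

Since $(1/Z)^{\cdot}\le0.2$, we have $1/Z(-t)\ge\max(3-0.2t,\ 2/15)$. Convexity of $-\log(3-0.2t)$ then gives $Z(-t)\le e^{0.22t}/3$ for all $t\ge0$.

Consider an interval $[-T,0]$ on which $P\le0.6$. There $\dot N\ge0.436$ whenever $N\le1$, and $r\ge0.41$ whenever $N\ge1$. On every subinterval, therefore,

$$\int(0.41-r)\,dt\le\frac{0.66}{0.436}\int_0^1\Big(\frac23-f\Big)dN<0.33<\log1.4 .$$

Since $\dot y\le-ry+Z$, it follows that

$$y(0)\le1.4\Big[y(-T)\,e^{-0.41T}+\frac{1-e^{-0.19T}}{0.57}\Big].$$

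Take $-T$ to be the last earlier time with $P=0.6$. If there is none, let $T\to\infty$ along recurrence times. Either way $y(0)<2.5$, a contradiction. Thus $Z\le1/3$ implies $\dot Z>0$, and so $Z>1/3$ always.

**The bound $P<2.4$.** We use Lyapunov functions of the type introduced by Hsu (1978) and Harrison (1979). For $*=\infty$ or $*=e$, put $Z_*=3.75g_*$, so that $r_*P_*=g_*Z_*$. Define

$$\mathcal L_*=U_*(P)+Y_*(Z),\qquad U_*=\int_{P_*}^P\Big(1-\frac{g_*}g\Big)dP,\qquad Y_*=\frac43\int_{Z_*}^Z\Big(1-\frac{Z_*}Z\Big)dZ .$$

Using $P/g=y+P/2$, we find

$$\dot{\mathcal L}_*=-Q_*(y-y_*)^2-\tfrac4{15}(Z-Z_*)^2+(r-r_*)P\Big(1-\frac{g_*}g\Big),\tag{A1}$$

where

$$Q_*=r_*\Big(1-\frac{PP_*}2\Big)j_*,\qquad j_*=(y+y_*)\,g\,g_*=\frac{|g-g_*|}{|y-y_*|}.$$

The orbit cannot have $P\ge1$ on a whole past half-line. Otherwise $Z\ge2.5$ there, and (4) gives $\dot W\le0.8-0.16Z^2\le-0.2$, contradicting boundedness.

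Every excursion above $P=1$ therefore begins with $P=1$ and $\dot P\ge0$, so that $1/3<Z\le0.945<Z_\infty$. From $0.620<P_\infty<0.621$ we compute

$$U_\infty(1)+Y_\infty(1/3)<1.05<1.09<U_\infty(2.4).$$

By (A1), $\mathcal L_\infty$ does not increase while $1\le P\le2.4$. Hence $P<2.4$.

It follows in turn that $g<1.49$ and $Z<5.6$. Next, $\dot N>0$ for $N\le0.45$, so $N>0.45$ and $r>0.28$. Finally, $\dot y\le-0.28y+5.6$ gives $y\le20$.

**Convergence.** Let $c_e=1-g_e/2\in(0.849,0.85)$ and define

$$\mathcal L=\mathcal L_e+c_e\int_{N_e}^N\Big(1-\frac{f_e}f\Big)dN .$$

Write $\Delta$ for deviations from $E_e$, and let $\kappa=c_e/(\beta f)<2.72$. We have the identities $P(1-g_e/g)=c_eP-g_ey$ and $c_eP_e=g_ey_e$. With them and the equilibrium relation $F_N(E_e)=0$, (A1) yields

$$\dot{\mathcal L}=-Q_e\Delta y^2-\tfrac4{15}\Delta Z^2-g_e\Delta r\,\Delta y-\kappa\big[0.1\,\Delta r\,\Delta N+P_e\Delta r^2-\Delta r\,\Delta R\big].$$

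Since $\Delta N=\Delta r\,(k+N)(k+N_e)/(\beta k)$,

$$\kappa\big[0.1\,\Delta r\,\Delta N+P_e\Delta r^2\big]\ge1.286\,\frac{(N+0.5)(1.7N+1.445)}N\,\Delta r^2\ge5.8\,\Delta r^2 .$$

Moreover, $\Delta R=0.006\,\Delta P+0.05Z_e\Delta g+[0.05g+0.04(Z+Z_e)]\Delta Z$, and $|\Delta P|=PP_e|\Delta y|$. Therefore

$$\kappa|\Delta R|\le(0.024+0.154j_e)|\Delta y|+0.94|\Delta Z| .$$

Using $0.94|\Delta r\,\Delta Z|\le\frac14\Delta Z^2+0.89\Delta r^2$, we obtain

$$\dot{\mathcal L}\le-Q_e\Delta y^2+(0.326+0.154j_e)\,|\Delta r\,\Delta y|-4.9\,\Delta r^2-\tfrac1{60}\Delta Z^2 .$$

The function $j_e$ decreases with $y$ on $[1/2.4,\,20]$, and $j_e<1$ there. There are two cases.

- For $y\le5$, we have $j_e>0.0787$ and $Q_e>0.0127$. The cross coefficient is below $0.48$.
- For $5\le y\le20$, we have $0.0162<j_e<0.08$ and $Q_e>0.0086$. The cross coefficient is below $0.34$.

In both cases the square of the cross coefficient is less than $4\times4.9\,Q_e$. So $\dot{\mathcal L}<0$ except at $E_e$, and a recurrent orbit must be $E_e$. Since $\mathcal L$ has a strict minimum there, $E_e$ is stable. ∎

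## Appendix B: Starvation offshore

Let $S=0$, $P>0$ and $N>N_{\min}$ initially. By (4), $W$ decreases and $P$ and $Z^2$ are integrable in time. The orbit therefore converges to a point $(\bar N,0,0)$ with $\bar N\ge N_{\min}$. Also $r(\bar N)\le0$, since otherwise $P$ would eventually grow. The decay rate $-r(\bar N)$ thus lies in $[0,m]$.

**The limit point is stable.** Suppose first that $r(\bar N)<0$. Nearby orbits keep $r$ negative and bounded away from zero, because $N\le W$ and $W$ decreases. So $P$ decays exponentially, and $N$ can fall by at most $\beta\int P\,dt$, which is small.

If $r(\bar N)=0$, define $\Psi(N)$ by $\Psi'=r/(\beta f-\mu_N\mu_P)$. Note that $\Psi'<1$. Then

$$\frac d{dt}\big[P+Z+\Psi(N)\big]=-(1-\mu_N\Psi')\big[(1-\gamma)gZ+\mu_ZZ^2\big]\le0 .\tag{B1}$$

The function $P+Z+\Psi$ has a strict minimum at $(\bar N,0,0)$, which proves stability.

Stability and continuous dependence have the following consequence. Orbits starting close to a given state keep $N$ close to its limit $\bar N$ for all times beyond a fixed one. Applied to $E_1$ and $E_e$, this gives rule 4.

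**A bloom that occurs offshore.** Here the parcel leaves the strip in a state tending to $E_0$. Fix a small $\delta>0$. Until $P$ reaches $\delta$, it grows at a rate above $r_+/2$, and $\int P\,dt=O(\delta)$. During this stage $Z\to0$ and $\int(gZ+Z^2)\,dt\to0$.

The time at which $P=\delta$ therefore agrees, up to $o(\Lambda)$, with the time at which $p$ vanishes. By (B1), the state at that time tends to the point near $E_0$ with $Z=0$, $P=\delta$ and $P+\Psi(N)=\Psi(N_b)$. This point lies on the orbit emanating from $E_0$. The subsequent decay rate thus tends to $\nu_0$. ∎

## Appendix C: Sensitivity to subgrid diffusion

Fix $\Lambda$. Let $C^D$ solve (3), let $C^0$ be the periodic solution for $D=0$, and put $\mathbf e=C^D-C^0$.

Almost every point of space-time lies in a tube of trajectories that enter $\Omega$ transversally, cross the edge of the strip transversally, and avoid $\partial\Omega$ after entry. In such a tube, the age, the entry coordinates and $C^0$ are Lipschitz.

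Let $K$ be a Lipschitz constant of $F$. Take a Lipschitz cutoff of the entry coordinates and multiply it by $e^{-(K+1)\,\mathrm{age}}(t_0-\mathrm{age})_+$, with $t_0$ chosen so that the product $\vartheta$ is supported in the tube. Then

$$(\partial_t+\mathbf v\cdot\nabla)\vartheta^2\le-(2K+2)\,\vartheta^2 .$$

Multiply the equation for $\mathbf e$ by $2\vartheta^2\mathbf e$ and integrate over space and time. On the inflow boundary $D\,\partial_{\mathbf n}C^D=-w\,\mathbf e$. The boundary terms therefore add up to $-\int\!\oint w\,\vartheta^2|\mathbf e|^2\le0$.

By Young's inequality, the interior diffusion term satisfies

$$-2D\,\nabla(\vartheta^2\mathbf e):\nabla C^D\le D\big(\vartheta^2|\nabla C^0|^2+4|\mathbf e|^2|\nabla\vartheta|^2\big).$$

The reaction terms contribute at most $2K\vartheta^2|\mathbf e|^2$. Hence $\iint\vartheta^2|\mathbf e|^2=O(D)$, uniformly under shifts of the tube by whole periods.

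Finitely many tubes and their shifts cover all but an arbitrarily small fraction of space-time, and $\mathbf e$ is bounded. The upper and lower long-time means of $P$ therefore both tend to $B_\Lambda$ as $D\to0$. ∎
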